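# An elementary energy proof of well-posedness for acoustic waves in a thin moving fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joly and Weder proved that the low-frequency model of sound in a thin sheared flow is weakly well posed. They obtained growth at most $t^3$ for smooth monotone convex or concave profiles, and at most $t^4$ for stable piecewise linear profiles. We prove both results, with all their estimates, by one short argument based on an integration by parts and a change of unknown. The smooth case then follows from a conserved nonnegative energy, and the piecewise linear case from diagonalizing a matrix. A smooth profile need only be $C^2$. In a separate section we lower the growth rates to $t^2$ and $t^3$ and show that these are optimal.

## 1. Results and earlier work

Write $\langle f\rangle=\frac12\int_{-1}^1 f\,dy$. For a real profile $M(y)$, the model of Bonnet-Ben Dhia, Duruflé, Joly and Joubert [2] is

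$$
(\partial_t+M(y)\partial_x)^2u=\partial_x^2\langle u\rangle,\qquad u|_{t=0}=u^0,\qquad \partial_tu|_{t=0}=u^1, \tag{1}
$$

for $x\in\mathbb R$, $y\in[-1,1]$ and $t\ge0$. We consider two classes of profiles and attach an index $\ell$ to each.

**(S)** $M\in C^2[-1,1]$, and $M'$ and $M''$ vanish nowhere. Here $\ell=1$.

**(P)** $M$ is continuous, strictly monotone and piecewise linear. The rational function given off the range of $M$ by
$$G(\lambda)=1-\langle(\lambda-M)^{-2}\rangle$$
has only real zeros, and its zeros in the range of $M$ are simple. Here $\ell=2$.

Class (S) contains the class $\mathcal C^{3,\gamma}_s$ of Joly and Weder [1]. The condition on $G$ in (P) is their hypothesis $(\mathcal H_{SL})$, since their norming factor is $N=1/(2G)$.

Let $\mathcal H^m=L^2([-1,1];H^m(\mathbb R))$, let $\|\cdot\|_2$ be the norm of $L^2(dx\,dy/2)$, and put
$$Y_j=\|\partial_x^{j+1}u^0\|_2+\|\partial_x^ju^1\|_2 .$$
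Unless stated otherwise, constants $C$ depend only on $M$.

**Theorem 1.** *Assume (S) or (P). Let $n\ge0$ be an integer and let $(u^0,u^1)\in\mathcal H^{n+\ell+2}\times\mathcal H^{n+\ell+1}$. Then (1) has a unique solution*
$$u\in C^0(\mathbb R^+;\mathcal H^n)\cap C^1(\mathbb R^+;\mathcal H^{n-1}).$$
*It satisfies the following estimates, the last one whenever its right side is finite:*

$$\|\partial_x^n\langle u\rangle\|_2\le C\|\partial_x^nu^0\|_2+C\sum_{j=1}^{\ell}t^jY_{n+j-1},\tag{a}$$

$$\|\partial_x^{n+1}\langle u\rangle\|_2+\|\partial_t\partial_x^n\langle u\rangle\|_2\le C\sum_{j=0}^{\ell}t^jY_{n+j},\tag{b}$$

$$\|\partial_x^nu\|_2\le\|\partial_x^nu^0\|_2+t\big(\|\partial_x^nu^1\|_2+\|M\|_\infty\|\partial_x^{n+1}u^0\|_2\big)+C\sum_{j=2}^{\ell+2}t^jY_{n+j-1},\tag{c}$$

$$\|\partial_t\partial_x^nu\|_2\le\|\partial_x^nu^1\|_2+C\sum_{j=1}^{\ell+2}t^jY_{n+j}.\tag{d}$$

This contains both theorems of [1] (Theorems 3.12 and 3.13 of the arXiv version), with all the estimates they assert. In case (P), [1] omits the terms $t\|\partial_x^{n+1}u^1\|_2$ from (b) and $t^3\|\partial_x^{n+2}u^1\|_2$ from (c). The two forms are equivalent, because $2t\|\partial_xf\|_2\le\|f\|_2+t^2\|\partial_x^2f\|_2$.

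Joly and Weder leave open whether the growth $t^3$ and the loss of three derivatives in the smooth case are optimal. They are not.

**Theorem 2.** *Theorem 1 remains true for data in $\mathcal H^{n+\ell+1}\times\mathcal H^{n+\ell}$, with the sums in (c) and (d) stopped at $j=\ell+1$.*

*Unless $M$ is affine, the rate $t^{\ell+1}$ is optimal. That is, if for some $m$ and $C$ one has $\|u(t)\|_2\le C(1+t)^\alpha\|u^1\|_{\mathcal H^m}$ whenever $u^0=0$ and $u^1\in\bigcap_j\mathcal H^j$, then $\alpha\ge\ell+1$.*

### Earlier proofs

The proof in [1] inverts a Fourier–Laplace transform. In the smooth case it:

1. excludes nonreal poles of $N$;
2. deforms the contour onto a branch cut;
3. uses the Plemelj–Privalov theorem, with a separate endpoint analysis, to obtain Hölder boundary values of $N$ and $N'$;
4. bounds the resulting oscillatory principal value integrals.

The piecewise linear case needs a further residue computation. The later treatment by Joubert and Joly [3] also rests on a quasi-explicit solution formula. I know of no other proof and of no better estimates for (1).

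### What is new and what is borrowed

None of these steps is used below. Section 2 is the entire proof of Theorem 1. It relies only on linear ordinary differential equations, linear algebra and Plancherel's theorem. In particular, we neither need nor rederive the solution formula of [1, §4].

The type of energy is classical: see Kruskal and Oberman [4], Arnold [5] and, for the Vlasov–Dirac–Benney equation, Bardos and Besse [6]. The link between long waves on shear flows and the Vlasov equation is due to Zakharov [7]. Chesnokov, El, Gavrilyuk and Pavlov [8] prove generalized hyperbolicity of the Benney equations for monotone convex profiles, using the Plemelj formulas. They point out the analogy with one-bump plasma equilibria, and they give the determinant identity that reappears in Lemma 3. Recovering $u$ from its mean is taken from [1], where the integration by parts (5) is also applied to $(M-\lambda)^{-1}$.

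The new step is the unknown $\psi$ of Section 2.3. It makes such an energy available for (1), although the data are only square integrable in $y$ and have no values at the walls.

## 2. Proof of Theorem 1

In case (S), the reflections $x\mapsto-x$ and $y\mapsto-y$ let us assume $M''>0$ and $M'>0$.

### 2.1. One Fourier mode

Take the Fourier transform in $x$ and fix the frequency $k$. We keep the letter $u$, write $u_0,u_1$ for the transformed data, and let $\|\cdot\|$ be the norm of $L^2_y=L^2(dy/2)$. Equation (1) becomes

$$D^2u=-k^2a,\qquad D=\partial_t+ikM,\qquad a=\langle u\rangle. \tag{2}$$

This is a linear ordinary differential equation in $L^2_y$ with bounded coefficients. It has a unique global solution, and the solution operator is continuous in $k$. Put
$$\tau=|k|t,\qquad Y=|k|\,\|u_0\|+\|u_1\|,\qquad v_0=u_1+ikMu_0,$$
so that $\|v_0\|\le CY$. Define

$$h=e^{-iktM}(u_0+tv_0),\qquad w=-ik\int_0^te^{-ik(t-r)M}a(r)\,dr. \tag{3}$$

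Then
$$Dh=e^{-iktM}v_0,\qquad \partial_th=e^{-iktM}(u_1-iktMv_0),\qquad Dw=-ika .$$
Since $D=e^{-iktM}\partial_te^{iktM}$, integrating (2) twice gives

$$u-h=-k^2\int_0^t(t-r)e^{-ik(t-r)M}a(r)\,dr=\frac{\partial_yw}{M'}. \tag{4}$$

The last equality follows by differentiating (3) in $y$. However rough the data are, $w$ is a smooth function of $M(y)$.

### 2.2. An integration by parts and an energy

For $\phi$ continuous and piecewise $C^1$, integration by parts gives

$$\langle\phi'/M'\rangle=\int\phi\,d\nu, \tag{5}$$

where $\nu$ is the following real measure on $[-1,1]$:

$$\nu=\frac{M''}{2M'^2}\,dy+\frac{\delta_1}{2M'(1)}-\frac{\delta_{-1}}{2M'(-1)}\quad\text{in case (S)},\qquad \nu=\sum_jd_j\delta_{y_j}\quad\text{in case (P)}.$$

In case (P), the $y_j$ are the two endpoints and the corners of $M$. The number $-d_j\ne0$ is the jump at $y_j$ of $1/(2M')$, extended by zero outside $[-1,1]$.

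Taking $\phi=1$, $\phi=M$ and $\phi=(\lambda-M)^{-1}$ in (5) yields

$$\int d\nu=0,\qquad\int M\,d\nu=1,\qquad G(\lambda)=1-\int\frac{d\nu}{\lambda-M}. \tag{6}$$

On $K=L^2(|\nu|)$ define the bounded operator
$$B\phi=M\phi+\int\phi\,d\nu .$$

**Lemma 3.** *For all $s\in\mathbb R$ and $\phi\in K$,*
$$\Big|\int e^{-isB}\phi\,d\nu\Big|+\Big|\int Me^{-isB}\phi\,d\nu\Big|\le C\|\phi\|_K .$$

*Proof in case (S).* The operator $B$ is symmetric for the bounded, indefinite Hermitian form $[\phi,\chi]=\int\phi\bar\chi\,d\nu$:
$$[B\phi,\chi]=\int M\phi\bar\chi\,d\nu+\int\phi\,d\nu\int\bar\chi\,d\nu=[\phi,B\chi].$$
Differentiating in $s$ shows that $e^{-isB}$ preserves this form. Since $e^{-isB}$ commutes with $B$, it also preserves, for any real $c$, the energy

$$E(\phi)=[(B-c)\phi,\phi]=\Big|\int\phi\,d\nu\Big|^2+\int|\phi|^2\,d\sigma,\qquad\sigma=(M-c)\nu .$$

Choose $c=M(-1)$. Then $M-c$ is nonnegative, and it vanishes on the only negative part of $\nu$, the atom at $-1$. So $\sigma\ge0$, and $\sigma$ has mass $1$ by (6). By Cauchy–Schwarz,
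$$\Big|\int\phi\,d\nu\Big|^2+\Big|\int(M-c)\phi\,d\nu\Big|^2\le E(\phi)\le C\|\phi\|_K^2 .$$
The claim follows because $E(e^{-isB}\phi)=E(\phi)$.

*Proof in case (P).* Here $B$ is a diagonal matrix plus a matrix of rank one. By (6),
$$\det(\lambda-B)=G(\lambda)\prod_j(\lambda-M(y_j)).$$
The numbers $M(y_j)$ are distinct, and each is a simple pole of $G$. So the eigenvalues of $B$, with multiplicity, are the zeros of $G$. By hypothesis they are real, and those in the range of $M$ are simple. The others are simple too, because $G'(\lambda)=2\langle(\lambda-M)^{-3}\rangle\neq0$ for real $\lambda$ outside that range. Thus $B$ is diagonalizable with real eigenvalues, and $e^{-isB}$ is bounded uniformly in $s$. ∎

### 2.3. The mean

Define a bounded map $J:L^2_y\to K$ as follows.

- In case (S), $Jf=(M'^2/M'')f$ on $(-1,1)$, and $Jf(\pm1)=0$.
- In case (P), $Jf=\langle f\rangle M$.

In both cases $\int Jf\,d\nu=\langle f\rangle$. Our new unknown is
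$$\psi=w+Jh\in C^1(\mathbb R^+;K).$$
Averaging (4) and using (5), we get

$$a=\int w\,d\nu+\langle h\rangle=\int\psi\,d\nu . \tag{7}$$

Since $Dw=-ika$, it follows that

$$\partial_t\psi+ikB\psi=g,\qquad\psi(0)=Ju_0,\qquad\text{where } g=D(Jh). \tag{8}$$

In case (S), $J$ commutes with multiplication by $M$. So $g=J(e^{-iktM}v_0)$ and $\|g\|_K\le CY$. In case (P), $\|g\|_K\le C(\|\partial_th\|+|k|\,\|h\|)\le C(1+\tau)Y$. In both cases, therefore,
$$\|g\|_K\le C(1+\tau)^{\ell-1}Y .$$

Apply Lemma 3 to each term of Duhamel's formula

$$\psi(t)=e^{-iktB}Ju_0+\int_0^te^{-ik(t-r)B}g(r)\,dr. \tag{9}$$

This gives

$$|a|+\Big|\int M\psi\,d\nu\Big|\le C\|u_0\|+Ct(1+\tau)^{\ell-1}Y. \tag{A}$$

Integrating (8) against $\nu$, which has mass zero, gives $\partial_ta=-ik\int M\psi\,d\nu+\int g\,d\nu$. Hence

$$|ka|+|\partial_ta|\le C(1+\tau)^\ell Y. \tag{B}$$

### 2.4. The solution

Let $W=\sup_{0\le r\le t}\|w(r)\|$. By (3) and (4), the function $u-h$ vanishes at $t=0$ and satisfies $D(u-h)=-ikw$. Therefore

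$$\|u-h\|\le\tau W,\qquad\|\partial_t(u-h)\|\le C|k|(1+\tau)W. \tag{10}$$

By (3) and (B),

$$W\le Ct(1+\tau)^\ell Y. \tag{11}$$

Together with the formulas for $h$ and $\partial_th$, this yields

$$\|u\|\le\|u_0\|+t\|v_0\|+Ct\tau(1+\tau)^\ell Y, \tag{C}$$

$$\|\partial_tu\|\le\|u_1\|+C\tau(1+\tau)^{\ell+1}Y. \tag{D}$$

Now let $k$ vary. By (C) and (D), for $t\le T$,
$$(1+|k|)^n\|u\|+(1+|k|)^{n-1}\|\partial_tu\|\le C_T\big((1+|k|)^{n+\ell+2}\|u_0\|+(1+|k|)^{n+\ell+1}\|u_1\|\big).$$
The right side is in $L^2(dk)$. By dominated convergence, the inverse Fourier transform is a solution of (1) in the stated class. Multiplying (A)–(D) by $|k|^n$, expanding the powers of $1+\tau$ and applying Plancherel's theorem gives (a)–(d).

Finally, take any solution in the stated class. For each $R$, its Fourier transform restricted to $|k|<R$ solves (2) as an ordinary differential equation with bounded coefficients in $L^2((-R,R)\times(-1,1))$. It is therefore determined by the data. This proves uniqueness and completes the proof of Theorem 1. ∎

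## 3. The sharp growth rate: proof of Theorem 2

### 3.1. The upper bound

It suffices to improve (11) to

$$\|w(t)\|\le Ct(1+\tau)^{\ell-1}Y. \tag{12}$$

Indeed, (10) then removes one factor $1+\tau$ from (C) and (D), and the rest of Section 2.4 applies with one derivative fewer.

For $\tau\le1$, (12) follows from (11). So let $\tau\ge1$. Then $\|u_0\|\le tY$, and $\|h(r)\|\le CtY$ for $r\le t$.

*Case (S).* We show that $e^{-isB}$ is uniformly bounded on $K$. Given $\phi\in K$, put $b=\phi(-1)$ and $p=\|\phi-b\|_K$. The function $\phi-b$ vanishes on the negative atom of $\nu$, and $\int d\nu=0$. Hence
$$p^2=[\phi-b,\phi-b]=[\phi,\phi]-2\operatorname{Re}\Big(\bar b\int\phi\,d\nu\Big)\le[\phi,\phi]+2|b|\,E(\phi)^{1/2}.$$
Also,
$$|b|\le\Big|\int\phi\,d\sigma\Big|+\Big|\int(\phi-b)\,d\sigma\Big|\le E(\phi)^{1/2}+Cp .$$
Insert the second inequality into the first and absorb the term containing $p$. This gives
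$$\|\phi\|_K^2\le C(p^2+|b|^2)\le C\big(|[\phi,\phi]|+E(\phi)\big).$$
The right side is conserved by $e^{-isB}$ and is at most $C\|\phi\|_K^2$. So the group is uniformly bounded.

By (9), $\|\psi(t)\|_K\le CtY$. The density of $|\nu|$ is bounded below on $(-1,1)$, so $\|w\|\le C\|\psi-Jh\|_K\le CtY$. This is (12).

*Case (P).* The substitution $\xi=M(y)$ and Plancherel's theorem give, for $f\in L^2_y$ and $\beta\in L^2(0,t)$,

$$|k|\int_{\mathbb R}|\langle e^{-ikrM}f\rangle|^2\,dr\le C\|f\|^2,\qquad |k|\,\Big\|\int_0^te^{ikrM}\beta(r)\,dr\Big\|^2\le C\int_0^t|\beta|^2\,dr. \tag{13}$$

Apply the first inequality to $u_0$ and $v_0$. By Cauchy–Schwarz,
$$|k|\int_0^t|\langle h(r)\rangle|\,dr\le C\tau^{1/2}\,tY .$$
By (7), we have $\partial_tw+ikBw=-ik\langle h\rangle$ in $K$, with $w(0)=0$. The group $e^{-isB}$ is uniformly bounded by the proof of Lemma 3. So $\|w(r)\|_K\le C\tau^{1/2}tY$ for $r\le t$, and by (7) the same bound holds for $|a(r)|$.

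The second inequality in (13), with $\beta=a$, now gives
$$\|w(t)\|\le C\tau^{1/2}\sup_{r\le t}|a(r)|\le C\tau\,tY .$$
This is (12).

### 3.2. Optimality

Assume the bound with exponent $\alpha$. Constants may now depend on that bound, and we may suppose $\alpha\ge1$. By linearity the bound holds for complex data. Concentrate the Fourier transform of $u^1$ at $k=1$ and use continuity in $k$. We find that the solutions of (2) with $k=1$ and $u_0=0$ satisfy $\|u(t)\|\le C(1+t)^\alpha\|u_1\|$.

Let $\lambda=\xi+i\eta$, with $\xi$ in the range of $M$ and $0<\eta<\frac12$. Put $q=(\lambda-M)^{-2}$ and choose $u_1=\bar q$. The Laplace transform $\tilde u=\int_0^\infty e^{i\lambda t}u\,dt$ satisfies $\|\tilde u\|\le C\eta^{-\alpha-1}\|q\|$. Transforming (4), and then averaging, gives
$$\tilde u=q\,\tilde a-|q|^2,\qquad G(\lambda)\,\tilde a=-\|q\|^2 .$$
Since $|q|\le\eta^{-2}$, the first identity gives $|\tilde a|\le C\eta^{-\alpha-1}$.

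As $M$ is Lipschitz, $|M-\xi|\le\eta$ on an interval of length at least $\eta/C$. So $\|q\|^2\ge\eta^{-3}/C$, and the second identity gives

$$|G(\xi+i\eta)|\ge\eta^{\alpha-2}/C. \tag{14}$$

In case (S), take $\xi=M(0)$. By (6), $|G(\xi+i\eta)|\le C\log(1/\eta)$. Letting $\eta\to0$ in (14) forces $\alpha\ge2$.

In case (P) with $M$ not affine, the matrix $B$ has size at least three, so $G$ has at least three distinct real zeros. On each of the two half-lines outside the range of $M$, the function $G$ is strictly monotone. Hence some zero $\xi$ lies in the range of $M$. There $G(\xi+i\eta)=O(\eta)$, and (14) forces $\alpha\ge3$. ∎
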